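\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}\newtheorem{rmq}[theo]{Remark}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Stab}{\mathrm{Stab}}\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}^2}\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\T}{\mathcal{T}}\newcommand{\G}{\mathcal{G}}

\title{The outer automorphism group of a universal Coxeter group\\ as a mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the free product of $n$ groups of order $2$. We prove that $\Out(W_4)$ is isomorphic to an index $2$ subgroup of the mapping class group of the projective plane with four marked points. We use this isomorphism to show that $\Out(W_4)$ is superrigid for measure equivalence, and that this mapping class group is its abstract commensurator. For $n\geq 5$, no finite index subgroup of $\Out(W_n)$ embeds in the mapping class group of a surface of finite type.
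\end{abstract}

\section{Introduction}

The study of outer automorphism groups of free products is largely guided by an analogy with mapping class groups of surfaces. Rigidity theorems are a good illustration. Ivanov \cite{Iva97} computed the abstract commensurators of mapping class groups of orientable surfaces. Kida \cite{Kid10} proved that, outside a few cases, these groups are \emph{superrigid for measure equivalence}: a countable group which is measure equivalent to one of them is commensurable with it up to a finite kernel. The counterparts for the outer automorphism group of a free group $F_k$ are due to Farb--Handel \cite{FH} and Horbez--Wade \cite{HW}, and to Guirardel--Horbez \cite{GH}. In very low rank, the analogy sometimes comes from an isomorphism. For instance, $\Aut(F_2)$ has index $5$ in the extended mapping class group of the sphere with five marked points, which is its abstract commensurator (see \cite{DFG,BW}).

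This article concerns the universal Coxeter group $W_n=\langle x_1,\ldots,x_n \mid x_i^2=1\rangle$. Guerch \cite{GueC} proved that $\Out(W_n)$ is its own abstract commensurator when $n\geq 5$, and left the case $n=4$ open. He had shown in \cite{GueA} that this case is exceptional, since $\Out(\Out(W_4))$ has order $2$. We show that a nonorientable surface is responsible for the exception. Let $N$ be the real projective plane with four marked points, and let $\Mod(N)$ be the group of isotopy classes of diffeomorphisms preserving the set of marked points.

\begin{theo}\label{main}
The group $\Out(W_4)$ is isomorphic to an index $2$ subgroup of $\Mod(N)$.
\end{theo}

Every property of $\Mod(N)$ which passes to finite index subgroups therefore holds for $\Out(W_4)$. For example, $\Out(W_4)$ is linear, commensurable with a semidirect product $F_3\rtimes F_2$, and good in the sense of Serre (Corollary~\ref{conseq}). Earlier work on the geometry of this group relied on its deformation spaces of trees: it is thick \cite{Das}, it is a virtual duality group of dimension $2$ \cite{Lym}, and its McCullough--Miller complex has no invariant piecewise Euclidean $\mathrm{CAT}(0)$ metric \cite{Cun}. Our main application of the surface model is the following theorem.

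\begin{theo}\label{rigid}
$(1)$ The group $\Out(W_4)$ is superrigid for measure equivalence.

\noindent $(2)$ Every isomorphism between finite index subgroups of $\Out(W_4)$ is the conjugation by a unique element of $\Mod(N)$. In particular,
$$\Comm(\Out(W_4))\simeq\Aut(\Out(W_4))\simeq\Mod(N).$$
\end{theo}

Recall that $\Out(W_2)$ is finite and that $\Out(W_3)\simeq\mathrm{PGL}(2,\ZZ)$. The next result shows that $4$ is the last rank in which a surface model exists, even in a weak sense.

\begin{theo}\label{high}
Let $n\geq 5$. No finite index subgroup of $\Out(W_n)$ embeds in the mapping class group of a closed surface, orientable or not, with finitely many marked points.
\end{theo}

Our positive results are thus confined to rank $4$. In particular, we do not decide whether $\Out(W_n)$ is linear for $n\geq 5$.

Let us outline the proofs. The space of configurations of four points in the projective plane is stratified by collinearity. Its three strata give a presentation of $\Mod(N)$ as the quotient of an amalgam of finite groups by one relation (Proposition~\ref{presentation}). This relation is read on a loop around the configurations of four collinear points. In a subgroup of index $2$, it becomes the commutation of two partial conjugations of $W_4$ with disjoint supports, and Theorem~\ref{main} follows.

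For Theorem~\ref{rigid}, we follow the strategy of Ivanov and Kida. The existing theorems do not cover $N$: Kida's concerns orientable surfaces, and the computation of the commensurator of nonorientable mapping class groups by Irmak and Paris \cite{IP} requires genus at least $5$. One-sided curves carry no Dehn twists, so the method only detects two-sided curves. We therefore prove that the graph of two-sided curves of $N$ is rigid (Theorem~\ref{graph}), by recovering one-sided curves from its cycles of length $5$. Theorem~\ref{high} is proved in the last section.

\section{Preliminaries}

\subsection{A presentation of $\Out(W_4)$}

The symmetric group $\Sy_n$ acts on $W_n$ by permuting the generators. For $i\neq j$, let $\sigma_{i,j}$ be the automorphism which sends $x_i$ to $x_jx_ix_j$ and fixes the other generators. For $\pi\in\Sy_n$, we have $\pi\sigma_{i,j}\pi^{-1}=\sigma_{\pi(i),\pi(j)}$. The following presentation goes back to Fouxe-Rabinovitch.

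\begin{theo}[see \cite{Gil,Muh}]\label{FR}
The group $\Aut(W_n)$ is the semidirect product of the normal subgroup $\langle\sigma_{i,j}\rangle_{i\neq j}$ and of $\Sy_n$. This normal subgroup has the defining relations
$$\sigma_{i,j}^2=[\sigma_{i,j},\sigma_{k,j}]=[\sigma_{i,j},\sigma_{k,l}]=[\sigma_{i,j},\sigma_{i,k}\sigma_{j,k}]=1,$$
where distinct letters denote distinct indices.
\end{theo}

Let $\Sy_3\subseteq\Sy_4$ be the stabilizer of $4$. Let $\Sy_4'$ be a second copy of $\Sy_4$, and write $\pi'$ for the copy of $\pi$. Let $c$ be the $4$-cycle $(3\,4)(1\,2)(1\,3)$.

\begin{lem}\label{presout}
The group $\Out(W_4)$ is isomorphic to the quotient of $\Sy_4\ast_{\Sy_3}\Sy_4'$ by the relation $(c'c)^4=1$.
\end{lem}

\begin{proof}
The inner automorphisms of $W_4$ are generated by the products $\sigma_{i,j}\sigma_{k,j}\sigma_{l,j}$. Once they are killed, $K_j=\{1,\sigma_{i,j},\sigma_{k,j},\sigma_{l,j}\}$ is a Klein four-group. The last relation of Theorem~\ref{FR} then follows from the third one, since $\sigma_{i,k}\sigma_{j,k}=\sigma_{l,k}$. All relations of the third kind are conjugate under $\Sy_4$. Hence $\Out(W_4)$ is the quotient of
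$$(K_1\ast K_2\ast K_3\ast K_4)\rtimes\Sy_4=\Sy_4\ast_{\Sy_3}(K_4\rtimes\Sy_3)$$
by the relation $[\sigma_{3,4},\sigma_{2,1}]=1$.

We identify $\Sy_4'$ with $K_4\rtimes\Sy_3$ by the isomorphism which is the identity on $\Sy_3$ and sends $((i\,4)(j\,k))'$ to $\sigma_{i,4}$. Then $c'=\sigma_{3,4}(1\,3)$, so that $c'c=\sigma_{3,4}(1\,4)(2\,3)$. Therefore $(c'c)^2=\sigma_{3,4}\sigma_{2,1}$ and $(c'c)^4=[\sigma_{3,4},\sigma_{2,1}]$.
\end{proof}

\subsection{Mapping class groups}\label{mcg}

Let $\Sigma$ be a closed connected surface with marked points, whose complement carries a complete hyperbolic metric of finite area. A \emph{curve} is a simple closed geodesic, or its isotopy class. Two curves \emph{cross} if they are distinct and intersect.

If $\Sigma$ is orientable, let $\Mod^0(\Sigma)$ be the group of orientation-preserving mapping classes acting trivially on the homology modulo $3$ of the complement of the marked points. For a sphere, these are the orientation-preserving classes fixing each marked point. We use the following facts from Ivanov's book \cite{Iva92}.

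\begin{enumerate}
\item[(M1)] The group $\Mod^0(\Sigma)$ is torsion free. An element of $\Mod^0(\Sigma)$ which preserves a multicurve preserves each of its components and each complementary piece. Its restriction to a piece is trivial or has infinite order.
\item[(M2)] The \emph{canonical reduction system} of a subgroup $H\subseteq\Mod^0(\Sigma)$ is the set of $H$-fixed curves which cross no $H$-fixed curve. The restriction of $H$ to each complementary piece is trivial or contains a pseudo-Anosov element.
\item[(M3)] Let $J$ be a torsion free, noncyclic group of mapping classes containing a pseudo-Anosov element. Then $J$ does not have two nontrivial commuting normal subgroups, and no mapping class of infinite order centralizes $J$.
\end{enumerate}

From now on, $P\subseteq\RP$ is the set of marked points of $N$, and $G=\Mod(N)$. Let $S$ be the orientation cover of $N$, a sphere with eight marked points, and let $\tau$ be its deck involution. Taking orientation-preserving lifts embeds $G$ in $\Mod(S)$ (see \cite{GGM}), and the image commutes with $\tau$. We set $G^0=G\cap\Mod^0(S)$.

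A two-sided curve $a$ of $N$ bounds a unique disc $D_a$, which contains two or three marked points. This number is the \emph{type} of $a$. A Dehn twist $T_a$ about $a$ belongs to $G^0$. It lifts to a multitwist about the preimage of $a$, so no nontrivial power of $T_a$ fixes a curve crossing $a$.

If $\alpha$ is a one-sided curve, the complement of a small open neighborhood of $\alpha$ is a disc $\Delta_\alpha$ containing $P$. Collapsing its boundary to a point gives a sphere $\Sigma_\alpha$ with five marked points.

\begin{lem}\label{reduction}
$(1)$ If $\alpha$ is one-sided, restriction embeds $\Stab_{G^0}(\alpha)$ in $\Mod^0(\Sigma_\alpha)$.

\noindent $(2)$ Let $\mathcal{C}$ be a nonempty, finite, $\tau$-invariant set of curves of $S$. Let $H$ be a nontrivial subgroup of $G^0$ fixing each of them. Then $H$ fixes a curve of $N$ whose preimage crosses no curve of $\mathcal{C}$.
\end{lem}

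\begin{proof}
$(1)$ The preimage $\widetilde{\alpha}$ of $\alpha$ cuts $S$ into two discs exchanged by $\tau$. An element of the kernel is trivial on both discs, so it is a power of the twist about $\widetilde\alpha$. Since $\tau$ conjugates this twist to its inverse, the power is zero.

$(2)$ The group $H$ is infinite, so $\mathcal{C}$ does not fill $S$. The essential boundary components of a regular neighborhood of the union of its curves form a nonempty multicurve, invariant under $H$ and $\tau$. By (M1), the projection of any component is as required.
\end{proof}

\section{Configurations of four points in the projective plane}

In this section, we prove the following proposition and deduce Theorem~\ref{main}.

\begin{prop}\label{presentation}
The group $G$ is isomorphic to the quotient of
$$\widetilde G=\Sy_4\ast_{\Sy_3}\big(\Sy_3\times\langle t\mid t^2\rangle\big)$$
by the relation $(tc)^8=1$.
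\end{prop}

\subsection{Chambers and walls}

Let $U$ be the manifold of $4$-element subsets of $\RP$. It is the disjoint union of three submanifolds $U_0$, $U_1$ and $U_2$, of codimensions $0$, $1$ and $2$. They consist of the configurations whose maximal number of collinear points is respectively $2$, $3$ and $4$. The connected group $L=\mathrm{PGL}(3,\RR)$ acts transitively on $U_0$ and on $U_1$. The submanifold $U_2$ is closed and connected.

Let $Y$ be the quotient of $\Diff(\RP)$, on the right, by the identity component of the stabilizer of $P$. The map $p\colon Y\to U$ sending $[f]$ to $f(P)$ is a regular covering. Its deck group is $G$, acting by $g\cdot[f]=[fg^{-1}]$. The group $L$ acts on $Y$ by postcomposition, and the two actions commute. The inclusion of $\mathrm{SO}(3)$ in $\Diff(\RP)$ is a homotopy equivalence \cite{EE,Gra}. Hence $Y$ is connected, and every based loop in $Y$ is homotopic to a loop in the $L$-orbit of its base point.

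Let $y=[f]\in Y$, let $Q=p(y)$, and let $L_Q$ be the stabilizer of $Q$ in $L$. Define $\iota_y\colon L_Q\to G$ by $\iota_y(\ell)=[f^{-1}\ell f]$. We have $\iota_y(\ell)\cdot\ell y=y$, and the stabilizer in $G$ of the orbit $Ly$ is $\iota_y(L_Q)$.

A \emph{chamber} is a component of $p^{-1}(U_0)$, and a \emph{wall} is a component of $p^{-1}(U_1)$. Chambers and walls are $L$-orbits. The group $G$ acts transitively on chambers and on walls.

\begin{lem}\label{stabs}
$(1)$ The stabilizer of a chamber maps isomorphically onto the group of permutations of $P$.

\noindent $(2)$ A wall $E$ is two-sided and adjacent to two distinct chambers, which are exchanged by an involution $t_E$ acting trivially on $P$. If $C$ is one of them, then
$$\Stab(E)=\big(\Stab(E)\cap\Stab(C)\big)\times\langle t_E\rangle,$$
and the first factor is the stabilizer in $\Stab(C)$ of a point of $P$.
\end{lem}

\begin{proof}
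$(1)$ Every permutation of a projective frame is induced by a unique element of $L$.

$(2)$ Choose $y\in E$ such that $Q=p(y)$ consists of $[0:0:1]$ and of three points of the line $z=0$. Then $L_Q\simeq\RR^*\times\Sy_3$, where $\RR^*$ is the central subgroup of matrices $\mathrm{diag}(\lambda,\lambda,1)$. The identity component of $L_Q$ is killed by $\iota_y$. Let $t_E=\iota_y(\mathrm{diag}(-1,-1,1))$. This element fixes each marked point. It is nontrivial because it reverses the local orientation at three of them. Thus $\Stab(E)$ has order $12$, and $t_E$ is central in it.

By $(1)$, the involution $t_E$ preserves no chamber. The connected hypersurface $E$ is adjacent to at most two chambers, and to only one if it is one-sided. So it is two-sided, and $t_E$ exchanges the two adjacent chambers. The remaining assertions follow, since $\Stab(E)\cap\Stab(C)$ has order $6$ and fixes the marked point which is not on the line.
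\end{proof}

Let $X$ be the graph whose vertices are the chambers and whose edges are the walls. It is connected, since $Y'=Y-p^{-1}(U_2)$ is connected. A \emph{meridian} is the boundary of a small disc transverse to $p^{-1}(U_2)$.

\begin{lem}\label{meridian}
The group $\pi_1(X)$ is normally generated by the $G$-translates of the edge loop determined by any one meridian.
\end{lem}

\begin{proof}
The walls form a closed two-sided hypersurface of $Y'$, with dual graph $X$. Recording the walls crossed by a loop gives a surjective homomorphism $\pi_1(Y')\to\pi_1(X)$. Take the base point in a chamber. Any loop in $Y'$ becomes null-homotopic in $Y$ after concatenation with a loop in this chamber, and this does not change its image in $\pi_1(X)$. By transversality, the kernel of $\pi_1(Y')\to\pi_1(Y)$ is normally generated by meridians. Since $U_2$ is connected, any two meridians agree up to free homotopy, orientation and the action of $G$.
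\end{proof}

\subsection{The octagon relation}

\begin{proof}[Proof of Proposition~\ref{presentation}]
We first describe a meridian. Identify $\RR^3$ with $\CC\times\RR$, and let $\zeta=e^{i\pi/4}$. For $w\in\CC$ and $k\in\ZZ$, set
$$h_k(w)=\mathrm{Re}(w\zeta^{3k}),\qquad v_k(w)=(\zeta^k,h_k(w)).$$
Since $v_{k+4}=-v_k$, these vectors define a configuration $Q_w\in U$. We have
$$v_{k-1}+v_{k+1}-\sqrt2\,v_k=(0,-2\sqrt2\,h_k).$$
Hence $[v_{k-1}]$, $[v_k]$ and $[v_{k+1}]$ are collinear exactly when $h_k(w)=0$, and every triple of points of $Q_w$ has this form. So $Q_w\in U_2$ only for $w=0$. The family meets $U_1$, transversally, along the eight open rays whose arguments are multiples of $\pi/4$.

The family is also transverse to $U_2$ at $w=0$. Indeed, the variations of the heights which are tangent to $U_2$ are the sequences $(\mathrm{Re}(u\zeta^k))_k$ with $u\in\CC$. The sequences $(h_k(w))_k$ form a complement to them among the sequences satisfying $h_{k+4}=-h_k$.

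Lift $w\mapsto Q_w$ to a map $w\mapsto y_w\in Y$. A small circle around $0$ gives a meridian. It passes through chambers $C_0,\ldots,C_7$, and crosses a wall $E_j$ between $C_j$ and $C_{j+1}$, with indices modulo $8$.

Let $r\in L$ be the rotation $(z,h)\mapsto(\zeta^5z,h)$. We have $r\,v_k(w)=v_{k+5}(\zeta w)$, so that $rQ_w=Q_{\zeta w}$. Let $g=\iota_{y_0}(r)$. Then $g^8=1$, and $g$ induces a $4$-cycle on $P$. The maps $w\mapsto g\cdot ry_w$ and $w\mapsto y_{\zeta w}$ lift the same map and agree at $0$, so they are equal. As $r$ preserves every chamber and every wall, we obtain
$$gC_j=C_{j+1},\qquad gE_j=E_{j+1}.$$

Let $t=t_{E_0}$. By Lemma~\ref{stabs}, we may number $P$ so that $\Stab(C_0)=\Sy_4$ and $\Stab(E_0)=\Sy_3\times\langle t\rangle$. The element $tg$ preserves $C_0$ and is a $4$-cycle. All $4$-cycles are conjugate under $\Sy_3$, so we may choose the numbering such that $g=tc$.

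The group $G$ acts transitively on the oriented edges of $X$. By Bass--Serre theory, the group of lifts of its elements to the universal cover of $X$ is $\widetilde G$, and the kernel of $\widetilde G\to G$ is $\pi_1(X)$. Let $\widetilde E_0$ be the lift of $E_0$ preserved by $\Sy_3\times\langle t\rangle$. The edges $(tc)^j\widetilde E_0$, for $0\leq j\leq7$, form a path which lifts the loop $E_0\cdots E_7$. This loop therefore corresponds to the element $(tc)^8$ of the kernel. Lemma~\ref{meridian} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the homomorphism $\widetilde G\to\ZZ/2\ZZ$ which kills $\Sy_4$ but not $t$. It factors through $G$. Its kernel is $\widetilde G^+=\Sy_4\ast_{\Sy_3}\Sy_4'$, where $\pi'=t\pi t$. The element $(tc)^8=(c'c)^4$ commutes with $tc$, which is not in $\widetilde G^+$. Hence it has the same normal closure in $\widetilde G^+$ and in $\widetilde G$. By Lemma~\ref{presout} and Proposition~\ref{presentation}, the image of $\widetilde G^+$ in $G$ is isomorphic to $\Out(W_4)$.
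\end{proof}

\begin{coro}\label{conseq}
The group $\Out(W_4)$ is linear over $\CC$, commensurable with a semidirect product $F_3\rtimes F_2$, and good in the sense of Serre.
\end{coro}

\begin{proof}
The group $\Mod(S)$ is linear \cite{BB}. The projective plane with two marked points has a finite mapping class group \cite{Kor}. Adding a third and a fourth point gives Birman exact sequences with kernels $F_2$ and $F_3$. So $G$ has a finite index subgroup of the form $F_3\rtimes F_2$. Such a group is good, and goodness is a commensurability invariant.
\end{proof}

\begin{rmq}
Conjugation by $t$ is an explicit noninner automorphism of $\Out(W_4)$. It fixes $\Sy_3$ and exchanges $(i\,4)(j\,k)$ with $\sigma_{i,4}$. It therefore sends $\sigma_{1,2}$ to $\sigma_{2,4}(1\,2)(3\,4)\sigma_{2,4}$. This element and $\Sy_3$ preserve the Coxeter element $\sigma_{2,4}(x_1x_2x_3x_4)$ up to conjugacy and inversion. Thus the stabilizer $\langle\Sy_3,\sigma_{1,2}\rangle$ of the free splitting $W_3\ast\langle x_4\rangle$ is sent into the stabilizer of a Coxeter element.
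\end{rmq}

\section{Rigidity of the graph of two-sided curves}

Let $\mathcal{C}(N)$ be the graph whose vertices are the curves of $N$, two curves being adjacent if they are disjoint. Atalan and Korkmaz \cite{AK} proved that the mapping class group of a nonorientable surface of genus $g$ with $m$ marked points is the automorphism group of its curve graph when $g+m\geq5$. In particular, $G\to\Aut(\mathcal{C}(N))$ is an isomorphism. Let $\T$ be the subgraph spanned by the two-sided curves.

\begin{theo}\label{graph}
The natural homomorphism $G\to\Aut(\T)$ is an isomorphism.
\end{theo}

For a one-sided curve $\alpha$, let $\T_\alpha\subseteq\T$ be the subgraph spanned by the curves disjoint from $\alpha$. It is the curve graph of $\Sigma_\alpha$. A \emph{pentagon} is a cycle of length $5$. By a lemma of Luo \cite[Lemma~4.2]{Luo}, a pentagon of $\T_\alpha$ consists of the curves surrounding the five sides of an embedded polygon whose vertices are the marked points of $\Sigma_\alpha$. Consequently, a path $(a,b,a')$ in $\T_\alpha$ lies in a pentagon of $\T_\alpha$ if and only if $a$ and $a'$ intersect exactly twice.

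\begin{lem}\label{pentagon}
$(1)$ The graph $\T$ has no triangle, and each of its pentagons lies in some $\T_\alpha$.

\noindent $(2)$ If $b$ has type $2$ and if $a,a'$ are distinct neighbors of $b$, then at most one $\T_\alpha$ contains $a$, $b$ and $a'$.
\end{lem}

\begin{proof}
$(1)$ Label each vertex $a$ by a $2$-element subset of $P\sqcup\{\ast\}$. The label is $D_a\cap P$ if $a$ has type $2$, and $(P-D_a)\cup\{\ast\}$ if $a$ has type $3$. Adjacent curves bound discs which are disjoint or nested, so their labels are disjoint. This defines a graph morphism from $\T$ to the Petersen graph, which has girth $5$. Hence $\T$ has no triangle, and pentagons are sent to pentagons. After renumbering $P$, a pentagon of $\T$ thus has consecutive vertices $u,b,v,b',b''$ with labels
$$\{1,\ast\},\quad\{2,3\},\quad\{4,\ast\},\quad\{1,2\},\quad\{3,4\}.$$
We have $D_b\cup D_{b'}\subseteq D_v$, $D_b\cup D_{b''}\subseteq D_u$ and $D_{b'}\cap D_{b''}=\varnothing$.

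Follow a simple arc of $D_{b'}$ from $1$ to $2$ until it first meets $D_b$, and call this subarc $\beta'$. Similarly, let $\beta''\subseteq D_{b''}$ join $4$ to $D_b$. These arcs are disjoint, so a regular neighborhood $\Delta$ of $D_b\cup\beta'\cup\beta''$ is a disc containing $P$.

A small neighborhood of $D_b\cup\beta'$ is a subdisc of $D_v$ containing the same marked points, so it is isotopic to $D_v$. Hence $v$, $b$ and $b'$ can be isotoped into $\Delta$. The same holds for $u$ and $b''$. We take for $\alpha$ the core of the M\"obius band complementary to $\Delta$.

$(2)$ Suppose that $\T_\alpha$ contains the three curves. Then $a$ and $a'$ are distinct essential curves of the four-holed sphere $\Delta_\alpha-(D_b\cup P)$, so they fill it. Hence $\alpha$ is the core of the M\"obius band complementary to the subsurface of $N$ filled by $a$ and $a'$.
\end{proof}

\begin{lem}\label{types}
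Every automorphism of $\T$ preserves the types of the vertices.
\end{lem}

\begin{proof}
For a vertex $b$, let $\Lambda_b$ be the graph whose vertices are the neighbors of $b$, where $a$ and $a'$ are joined if $(a,b,a')$ is a subpath of a pentagon.

If $b$ has type $3$, its neighbors are the essential curves of $D_b$. By Lemma~\ref{pentagon}, adjacent vertices of $\Lambda_b$ intersect twice. So $\Lambda_b$ is a subgraph of the Farey graph, and each of its nonempty finite subgraphs has a vertex of degree at most $2$.

If $b$ has type $2$, collapse $D_b$ to a marked point. We get a projective plane with three marked points, which we place in general position. The three lines joining them cut the plane into four triangles, with six sides in all. The curves surrounding these sides are six distinct neighbors of $b$. Two sides of one triangle give curves which intersect twice and lie in a common $\T_\alpha$, so they are adjacent in $\Lambda_b$. Hence $\Lambda_b$ contains a finite $4$-regular subgraph. This distinguishes the two types.
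\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
Consider the equivalence relation on pentagons generated by sharing a path $(a,b,a')$ whose middle vertex has type $2$. By Lemma~\ref{types}, it is invariant under $\Aut(\T)$. By Lemma~\ref{pentagon}, every pentagon lies in a unique $\T_\alpha$, and equivalent pentagons lie in the same one.

Conversely, let $\Pi$ be a pentagon of $\T_\alpha$. By Luo's description, the braid group of $\Delta_\alpha$ acts transitively on the pentagons of $\T_\alpha$. This group is generated by the half-twists about the three vertices of type $2$ of $\Pi$. The half-twist about such a vertex $b$ fixes $b$ and its two neighbors in $\Pi$, so it preserves the equivalence class of $\Pi$. Thus all pentagons of $\T_\alpha$ are equivalent.

One-sided curves therefore correspond bijectively to equivalence classes of pentagons. A two-sided curve is disjoint from $\alpha$ exactly when it lies on a pentagon of the corresponding class. Moreover, two one-sided curves in $\RP$ are never disjoint. Hence every automorphism of $\T$ extends uniquely to $\mathcal{C}(N)$, and we conclude by the theorem of Atalan and Korkmaz.
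\end{proof}

An element of $G$ which centralizes a finite index subgroup commutes with a nontrivial power of each Dehn twist. It then acts trivially on $\T$, so it is trivial. Thus $G$ is ICC: its nontrivial conjugacy classes are infinite.

\section{Measure equivalence and commensurations}

\subsection{Measured groupoids}

We use the terminology of \cite{GH,HH} for discrete measured groupoids. Subsets are Borel, partitions are countable, and null sets are ignored. Let $\G$ be a measured groupoid over a standard finite measure space $Z$, and let $\Gamma$ be a countable group. A cocycle $\rho\colon\G\to\Gamma$ is \emph{action-type} if it has trivial kernel and if $\rho^{-1}(H)$ is of infinite type for every infinite subgroup $H$.

For such a cocycle, $\rho^{-1}(H)$ is amenable if $H$ is amenable, and everywhere nonamenable if $H$ contains a nonabelian free group. If $K$ is normal in $H$, then $\rho^{-1}(K)$ is normal in $\rho^{-1}(H)$. These properties are preserved by restriction to subsets of positive measure (see \cite{Kid10,GH}). We need two further results. The first comes from work of Furman and Kida.

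\begin{theo}[{\cite[Theorem~4.5]{GH}}]\label{criterion}
Let $\Gamma$ be a countable ICC group with a finite index subgroup $\Gamma^0$. Suppose that, for every measured groupoid $\G$ over $Z$ and all action-type cocycles $\rho_1,\rho_2\colon\G\to\Gamma^0$, there is a measurable map $\theta\colon Z\to\Gamma$ such that
$$\rho_2(\gamma)=\theta(z')\rho_1(\gamma)\theta(z)^{-1}$$
for almost every arrow $\gamma$ from $z$ to $z'$. Then $\Gamma$ is superrigid for measure equivalence.
\end{theo}

\begin{theo}[{Kida \cite{Kid08,Kid10}, see also \cite[Section~3]{HH}}]\label{kida}
Let $\Sigma$ be a sphere with at least five marked points. Let $\mathcal{H}$ be a measured groupoid over $Z$, with a cocycle $\rho\colon\mathcal{H}\to\Mod^0(\Sigma)$ whose kernel is trivial. Suppose that $\mathcal{H}$ is everywhere nonamenable and has an amenable normal subgroupoid of infinite type. Then $Z$ has a partition such that, for each piece $V$, the set $\rho(\mathcal{H}|_V)$ fixes a curve.
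\end{theo}

This statement combines two results of Kida. The normalizer of an irreducible amenable subgroupoid is amenable, and the normalizer of a reducible subgroupoid of infinite type preserves its nonempty canonical reduction system.

\subsection{Recognizing stabilizers of two-sided curves}

For a vertex $a$ of $\T$, let $G_a=\Stab_{G^0}(a)$. The group $\langle T_a\rangle$ is normal in $G_a$. Moreover, $G_a$ contains a nonabelian free group, generated by powers of the twists about two distinct neighbors of $a$.

\begin{lem}\label{inter}
Let $a,b$ be distinct vertices of $\T$.

\noindent $(1)$ The group $G_a$ contains a Dehn twist about a curve crossing $b$.

\noindent $(2)$ If $a$ and $b$ are adjacent and if $e$ is a third vertex, then $G_a\cap G_b$ contains a Dehn twist about a curve crossing $e$.

\noindent $(3)$ If $a$ and $b$ cross, then $G_a\cap G_b\subseteq G_e$ for some third vertex $e$.
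\end{lem}

\begin{proof}
The first two assertions follow from the absence of triangles. For $(1)$, use $T_a$ if $a$ crosses $b$, and otherwise the twist about another neighbor of $a$. For $(2)$, use $T_a$ or $T_b$.

For $(3)$, we may assume that $H=G_a\cap G_b$ is nontrivial. By Lemma~\ref{reduction}~$(2)$, it fixes a curve crossing neither $a$ nor $b$, hence distinct from both. If this curve is two-sided, we are done. Otherwise, call it $\alpha$. The infinite group $H$ embeds in $\Mod^0(\Sigma_\alpha)$, so $a$ and $b$ do not fill $\Sigma_\alpha$. We take for $e$ an essential boundary component of the subsurface of $\Sigma_\alpha$ which they fill.
\end{proof}

\begin{prop}\label{cocycles}
The hypothesis of Theorem~\ref{criterion} holds for $\Gamma=G$ and $\Gamma^0=G^0$.
\end{prop}

\begin{proof}
Let $\rho_1,\rho_2\colon\G\to G^0$ be action-type, and set $\G^i_a=\rho_i^{-1}(G_a)$. We begin with an observation.

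\smallskip
\noindent$(\ast)$ If a subgroup $H\subseteq G^0$ contains a twist $T$ about a curve crossing $e$, then $\rho_i^{-1}(H)|_V\not\subseteq\G^i_e$ for every subset $V$ of positive measure.
\smallskip

\noindent Indeed, $\rho_i^{-1}(\langle T\rangle)|_V$ is of infinite type and $\rho_i$ has trivial kernel, while no nontrivial power of $T$ fixes $e$.

\medskip
\noindent\textbf{Claim.} For every vertex $a$, there is a partition of $Z$ such that, on each piece $V$, we have $\G^1_a|_V=\G^2_{a'}|_V$ for a unique vertex $a'$.

\medskip
Apply Theorem~\ref{kida} to $\G^1_a$, its normal subgroupoid $\rho_1^{-1}(\langle T_a\rangle)$, and the cocycle $\rho_2$ with values in $\Mod^0(S)$. On each piece $V$ of a partition, $\rho_2(\G^1_a|_V)$ fixes a curve of $S$. It also fixes the image of this curve by $\tau$. By Lemma~\ref{reduction}~$(2)$, it fixes a curve of $N$.

If this is a one-sided curve $\alpha$, Lemma~\ref{reduction}~$(1)$ allows us to apply Theorem~\ref{kida} again, in $\Sigma_\alpha$. So, after refining the partition, we have $\G^1_a|_V\subseteq\G^2_{a'}|_V$ for some vertex $a'$ of $\T$. Exchanging the cocycles and refining once more, we find a vertex $a''$ such that
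$$\G^1_a|_V\subseteq\G^2_{a'}|_V\subseteq\G^1_{a''}|_V.$$
Lemma~\ref{inter}~$(1)$ and $(\ast)$ show that $a''=a$, and also that $a'$ is unique. The claim follows.

\medskip
Set $\theta(z)(a)=a'$ for $z\in V$. Since $\T$ is countable, this defines, for almost every $z$, a self-map $\theta(z)$ of its vertex set, which depends measurably on $z$. It is bijective, because exchanging the cocycles gives its inverse.

We now show that $\theta(z)$ preserves adjacency. Otherwise, there are adjacent vertices $a,b$ and a set $V$ of positive measure on which their images are constant, equal to crossing curves $a',b'$. Lemma~\ref{inter}~$(3)$ gives a third vertex $e'$ with $\G^2_{a'}\cap\G^2_{b'}\subseteq\G^2_{e'}$. After shrinking $V$, the claim gives $(\G^1_a\cap\G^1_b)|_V\subseteq\G^1_e$ for a vertex $e\notin\{a,b\}$. This contradicts Lemma~\ref{inter}~$(2)$ and $(\ast)$. The same argument applies to $\theta(z)^{-1}$. By Theorem~\ref{graph}, we obtain $\theta(z)\in G$.

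Finally, cover $\G$ by countably many bisections on which $\rho_1$ and $\rho_2$ are constant. Consider one of them, from $V$ to $V'$, with values $g_1$ and $g_2$. Conjugation by this bisection sends $\G^i_e|_V$ to $\G^i_{g_ie}|_{V'}$ for every vertex $e$. The uniqueness in the claim gives $\theta(z')(g_1a)=g_2\theta(z)(a)$, for every vertex $a$ and almost every arrow of the bisection from $z$ to $z'$. As $G$ acts faithfully on $\T$, we have $g_2=\theta(z')g_1\theta(z)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Assertion $(1)$ follows from Theorems~\ref{main} and~\ref{criterion} and Proposition~\ref{cocycles}.

For $(2)$, let $f\colon H_1\to H_2$ be an isomorphism between finite index subgroups of $G$. Let $H=G^0\cap f^{-1}(G^0\cap H_2)$, and choose a free probability measure preserving action of $H$ on a space $Z$. By Poincar\'e recurrence, the cocycles $(h,z)\mapsto h$ and $(h,z)\mapsto f(h)$ on $H\ltimes Z$ are action-type. Proposition~\ref{cocycles} gives a map $\theta\colon Z\to G$ with $\theta(hz)=f(h)\theta(z)h^{-1}$.

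The law of $\theta$ is a probability measure on $G$, invariant under the action of $H$ by $g\mapsto f(h)gh^{-1}$. Any atom $g$ has a finite orbit. Hence $f$ is the conjugation by $g$ on a finite index subgroup $H'$, which we may take normal in $H_1$. For every $h\in H_1$, the element $(ghg^{-1})^{-1}f(h)$ centralizes $gH'g^{-1}$. Since $G$ is ICC, this element is trivial, and $g$ is unique. The displayed isomorphisms follow, as $\Out(W_4)$ is normal in $G$.
\end{proof}

\section{The case of rank at least five}

The following argument is in the spirit of Brendle and Hamidi-Tehrani's proof \cite{BH} that the Formanek--Procesi groups do not embed in mapping class groups.

\begin{proof}[Proof of Theorem~\ref{high}]
Let $A=\langle x_1,x_2,x_3\rangle$ and $B=\langle x_4,x_5\rangle$. For $a\in A$, let $L_a$ send $x_4$ to $a^{-1}x_4a$, and let $R_a$ send $x_5$ to $a^{-1}x_5a$. Let $D$ conjugate $x_4$ and $x_5$ by $x_4x_5$. In each case, the other generators are fixed. All these automorphisms fix $A$ pointwise, so the group they generate embeds in $\Out(W_n)$.

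The homomorphisms $a\mapsto L_a$ and $a\mapsto R_a$ have commuting images, and $D$ commutes with every $L_aR_a$. However, if $a\neq1$ and $k\geq1$, then $D^kL_a(x_5)\in B$ and $L_aD^k(x_5)\notin B$. Thus
\begin{equation}\label{nc}
[D^k,L_a]\neq1.
\end{equation}

Suppose that a finite index subgroup $\Gamma$ of $\Out(W_n)$ embeds in $\Mod(\Sigma)$. Since $\Gamma$ contains $F_2\times F_2$, the complement of the marked points of $\Sigma$ is hyperbolic. Passing to the orientation cover and shrinking $\Gamma$, we may assume that $\Sigma$ is orientable and that $\Gamma\subseteq\Mod^0(\Sigma)$. Choose $k\geq1$ with $D^k\in\Gamma$, and a nonabelian free subgroup $F\subseteq A$ such that $H=\langle L_F,R_F\rangle$ is contained in $\Gamma$. Let $H_\Delta=\{L_aR_a\mid a\in F\}$.

Let $\mu$ be the canonical reduction system of $H$. Let $\Sigma'$ be the union of the complementary pieces on which the restriction of $H$ is not cyclic. On such a piece, one of $L_F$ and $R_F$ acts trivially, by (M1)--(M3). So $H_\Delta$ has the same restriction as $H$, and this restriction contains a pseudo-Anosov element. Consequently, the piece is also a complementary piece of the canonical reduction system of $H_\Delta$. Since $D^k$ centralizes $H_\Delta$, it preserves this piece and acts trivially on it, by (M1) and (M3). Hence $D^k$ is supported outside $\Sigma'$.

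For $a\in[F,F]$, the element $L_a$ acts trivially on all the other pieces. It is therefore the product of a mapping class supported in $\Sigma'$ and of a multitwist about $\mu$. These multitwists disappear in commutators. So, if $a$ is a nontrivial element of the second derived subgroup of $F$, then $L_a$ is supported in $\Sigma'$ and commutes with $D^k$. This contradicts \eqref{nc}.
\end{proof}

\end{document}
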